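# Length sets of power monoids from independent sets of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** To each finite graph we attach a set of lattice points, a union of cubes and one extra point, whose factorizations into indecomposable sets correspond to the maximal independent sets of the graph. This gives a short, self-contained proof of Reinhart's theorem on length sets and elasticities of power monoids. The same argument shows that every nonempty finite set of integers greater than one is a length set, as conjectured by Fan and Tringali.

## 1. Introduction

Let $M$ be an additive commutative monoid with unit group $M^\times$. The nonempty finite subsets of $M$ form a monoid $\mathcal P_{\rm fin}(M)$ under $A+B=\{a+b:a\in A,\ b\in B\}$. The sets meeting $M^\times$ form a submonoid $\mathcal P_{{\rm fin},\times}(M)$, and the sets containing $0$ form a submonoid $\mathcal P_{{\rm fin},0}(M)$. We call $M$ *nontorsion* if it has an element $g$ whose multiples $0,g,2g,\dots$ are distinct.

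An *atom* of a commutative monoid $\mathcal H$ is a nonunit that is not a sum of two nonunits. A *factorization* of $A\in\mathcal H$ is an expression of $A$ as a sum of atoms, up to order. The *length set* $\mathsf L(A)$ consists of all $k\in\mathbb N_0$ such that $A$ is a sum of $k$ atoms, and $\mathcal L(\mathcal H)$ is the family of nonempty length sets. We write $[a,b]$ for an interval of integers.

### Previous results

Fan and Tringali [2, Section 5] conjectured that every nonempty finite subset of $\mathbb N_{\ge2}$ is a length set of $\mathcal P_{{\rm fin},0}(\mathbb N_0)$. Kainrath [4] had proved the analogous statement for Krull monoids with infinite class group and prime divisors in all classes. Fan and Tringali realized, among others, the sets $\{2,n\}$ [2, Proposition 4.10]. Their conjecture is listed as open in the 2026 survey [6, Conjecture 5.1].

To my knowledge, the strongest previous result is the following theorem, and its only previous proof is the original one.

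**Theorem R** (Reinhart [5, Theorem 1.1]). *Let $M$ be an atomic nontorsion submonoid of an abelian group, and let $\mathcal H$ be $\mathcal P_{\rm fin}(M)$ or $\mathcal P_{{\rm fin},\times}(M)$. Let $\mathcal H^*$ be the submonoid of $\mathcal P_{\rm fin}(\mathbb N_0)$ generated by $\{1\}$ and the sets $\{2,n\}$ with $n\ge3$. Then:*

1. *$\mathcal H^*\subseteq\mathcal L(\mathcal H)$.*
2. *$[k,k+2]\in\mathcal L(\mathcal H)$ for every $k\ge2$.*
3. *Every rational $q\ge1$ equals $\max L/\min L$ for some $L\in\mathcal L(\mathcal H)$.*

Part 3 says that $\mathcal H$ has infinite elasticity and is fully elastic. In [5] the term "fully elastic" also includes atomicity of $\mathcal H$. That point needs a correction, which is given in Section 5.

The proof in [5] has three parts. The first is an additivity theorem for length sets of "relatively cancellative" sets. The second is a recursive construction of such sets with length set $\{2,n\}$, verified by an induction with nine claims and nested cases. The third is a further factorization formula and a seven-case analysis of an 18-element set, used to realize $[2,4]$ and $[3,5]$.

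### What is new

We replace all three parts by one explicit construction and three short lemmas. The result is also stronger.

**Theorem 1.** *Let $M$ be a nontorsion commutative monoid, and let $\mathcal H$ be $\mathcal P_{\rm fin}(M)$, $\mathcal P_{{\rm fin},\times}(M)$ or $\mathcal P_{{\rm fin},0}(M)$. Then $\mathcal L(\mathcal H)$ contains $\{0\}$, $\{1\}$ and every nonempty finite subset of $\mathbb N_{\ge2}$.*

This contains Theorem R and proves the Fan–Tringali conjecture. The proof uses no outside results.

Some of the ingredients have precedents. Sums of widely separated two-element sets, which play the role of our cubes, are used in [2, Section 4] and in [5]. Sets with two layers, in which a single summand must carry the upper layer, appear in [5, Proposition 3.6]. Lemma 4 below is a form of Reinhart's relative cancellativity. Section 3 uses the standard encoding of lattice points by digits. The new idea is to encode a graph by adding one point to a union of cubes.

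## 2. The construction

Let $\Gamma$ be a simple graph with vertex set $V=[1,n]$. A subset of $V$ is *independent* if no two of its vertices are adjacent. "Maximal" always refers to inclusion.

We work in $\mathcal P=\mathcal P_{{\rm fin},0}(\mathbb N_0^{n+1})$, with coordinates $x_0,\dots,x_n$ and unit vectors $e_0,\dots,e_n$. The only unit of $\mathcal P$ is $\{0\}$. If $Y=A+B$ in $\mathcal P$, we call $A$ a *divisor* of $Y$. In that case $A\subseteq Y$, because $0\in B$.

For $S\subseteq V$ put
$$Q_S=\sum_{i\in S}\{0,e_i\},\qquad Q=Q_V.$$
Clearly $Q_S$ is an atom if and only if $|S|=1$. For $i\in V$, let $K_i$ be the set of points $x$ such that $x_0=1$ and, for each $j\in V$,
$$
x_j\in\begin{cases}\{2,3\}&\text{if } j=i,\\ \{0,1\}&\text{if $j$ is adjacent to $i$},\\ \{1,2\}&\text{otherwise.}\end{cases}
$$
Thus $K_i=t_i+Q$ for some $t_i\in\mathbb N_0^{n+1}$. Finally, let $p=(1,1,\dots,1)$ and
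$$X=Q\cup K_1\cup\dots\cup K_n\cup\{p\}\subseteq[0,3]^{n+1}.$$

**Proposition 2.** *The factorizations of $X$ in $\mathcal P$ correspond bijectively to the maximal independent sets of $\Gamma$. The factorization corresponding to $S$ has length $|S|+1$.*

For example, if $\Gamma$ is a single edge, the layer $x_0=1$ of $X$ is
$$
\begin{matrix}
\bullet&\bullet&\cdot&\cdot\\
\bullet&\bullet&\cdot&\cdot\\
\cdot&p&\bullet&\bullet\\
\cdot&\cdot&\bullet&\bullet
\end{matrix}
$$
The point $p$ lies in a horizontal pair and in a vertical pair, but in no unit square. So $\{0,e_1\}$ and $\{0,e_2\}$ divide $X$, while their sum does not.

Call a set *flat* if $x_0=0$ at all of its points. For $S\subseteq V$ put
$$B_S=\bigl(\{0,t_1,\dots,t_n\}+Q_{V\setminus S}\bigr)\cup\{p\}.$$
The maximum of $x_0$ is additive under set addition, and it equals $1$ on $X$ and on $B_S$. Hence, *whenever $X$ or $B_S$ is written as a sum in $\mathcal P$, exactly one summand is not flat.*

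**Lemma 3.** *If $S$ is independent, then $X=Q_S+B_S$. Conversely, every flat divisor of $X$ equals $Q_S$ for an independent set $S$.*

*Proof.* We have
$$Q_S+B_S=Q\cup K_1\cup\dots\cup K_n\cup(p+Q_S).$$
If $S$ is independent and $i\in T\subseteq S$, then $p+\sum_{j\in T}e_j\in K_i$. So $p\in p+Q_S\subseteq X$, and the first claim follows.

Now let $X=A+B$ with $A$ flat. Taking the points with $x_0=0$ gives $Q=A+B'$, where $B'=B\cap Q$. Let $S\subseteq V$ be the smallest set with $A\subseteq Q_S$. No point of $Q$ has a coordinate equal to $2$, so $B'\subseteq Q_{V\setminus S}$. Thus $2^n\le|A|\,|B'|\le|A|\,2^{n-|S|}$, which forces $A=Q_S$.

Write $p=a+b$ with $a\in A$ and $b\in B\subseteq X$. Then $b_0=1$ and all coordinates of $b$ are at most $1$. The only such point of $X$ is $p$. Hence $p\in B$ and $p+Q_S\subseteq X$.

Suppose that $i,j\in S$ are adjacent. The point $p+e_i+e_j\in X$ has coordinate $2$ in positions $i,j$ and coordinate $1$ elsewhere, so it must lie in $K_i$ or $K_j$. But $x_j\le1$ on $K_i$ and $x_i\le1$ on $K_j$, a contradiction. So $S$ is independent. ∎

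**Lemma 4.** *If $S$ is independent and $X=Q_S+B$ with $B\in\mathcal P$, then $B=B_S$.*

*Proof.* First, no two points of $X$ differ by $3e_i$ with $i\in V$. Indeed, their $i$-th coordinates would be $3$ and $0$. The first point would lie in $K_i$. The second, also having $x_0=1$, would lie in $K_j$ for some $j$ adjacent to $i$. Their common $j$-th coordinate would then be both at most $1$ and at least $2$.

It follows that if $Y=\{0,e_i\}+C\subseteq X$, then
$$C=\{y\in Y: y+e_i\in Y\}.$$
The inclusion $\subseteq$ is clear. For the other, suppose that $y,y+e_i\in Y$ and $y\notin C$. Then $y-e_i\in C$ and $y+e_i\in C$. So $X$ contains both $y-e_i$ and $y+2e_i$, which we have just excluded.

Thus $C$ is determined by $Y$ and $i$, and $C$ is again a subset of $X$. We may therefore cancel the summands $\{0,e_i\}$, $i\in S$, one at a time from $Q_S+B=X=Q_S+B_S$. ∎

**Lemma 5.** *For an independent set $S$, the set $B_S$ is an atom if and only if $S$ is a maximal independent set.*

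*Proof.* If $S\subsetneq T$ with $T$ independent, then $X=Q_S+(Q_{T\setminus S}+B_T)$ by Lemma 3. Lemma 4 gives $B_S=Q_{T\setminus S}+B_T$, which is not an atom.

Conversely, suppose that the nonunit $B_S$ is not an atom. Then $B_S=A+C$ with $A$ flat and $A\ne\{0\}$. The set $Q_S+A$ is a flat divisor of $X$, so by Lemma 3 it equals $Q_T$ for an independent set $T$. Since $A\neq\{0\}$, it properly contains $Q_S$. Hence $S\subsetneq T$. ∎

*Proof of Proposition 2.* By Lemmas 3 and 5, each maximal independent set $S$ gives a factorization
$$X=B_S+\sum_{i\in S}\{0,e_i\}$$
of length $|S|+1$. Different sets $S$ give different factorizations.

Conversely, take any factorization of $X$, and let $B$ be its only atom that is not flat. By Lemma 3, each of the other atoms has the form $\{0,e_i\}$, and their sum is $Q_S$ for an independent set $S$. Comparing the maxima of each coordinate shows that they are the atoms $\{0,e_i\}$, $i\in S$, each occurring once. Then $B=B_S$ by Lemma 4, and $S$ is maximal by Lemma 5. ∎

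## 3. From lattice points to $M$

Let $M$ and $\mathcal H$ be as in Theorem 1, and choose $g\in M$ with distinct multiples. The map
$$\varphi:\mathbb N_0^{n+1}\to M,\qquad \varphi(x)=(x_0+7x_1+\dots+7^nx_n)\,g,$$
is additive, and it is injective on $[0,6]^{n+1}$.

**Lemma 6.** *If $0\in Y\subseteq[0,3]^{n+1}$, then the length set of $\varphi(Y)$ in $\mathcal H$ equals the length set of $Y$ in $\mathcal P$.*

*Proof.* Every decomposition of $Y$ as a sum maps to a decomposition of $\varphi(Y)$. We claim that, up to adding units to the summands, every decomposition $\varphi(Y)=U_1+\dots+U_k$ in $\mathcal H$ arises in this way.

Choose $u_j\in U_j$ with $u_1+\dots+u_k=0$, taking all $u_j=0$ if $\mathcal H=\mathcal P_{{\rm fin},0}(M)$. Each $\{u_j\}$ is a unit of $\mathcal H$. After replacing $U_j$ by $U_j-u_j$, we may assume that $0\in U_j$ for all $j$. Then every summand and every partial sum is contained in $\varphi(Y)$, so
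$$U_j=\varphi(Y_j),\qquad U_1+\dots+U_j=\varphi(Z_j)$$
for unique sets $Y_j,Z_j\subseteq Y$, all containing $0$. Here $Z_1=Y_1$ and $Z_k=Y$. Since $\varphi$ is injective on $Y+Y$, we have $Z_j=Z_{j-1}+Y_j$ for $j\ge2$. Hence $Y=Y_1+\dots+Y_k$, proving the claim.

Units of $\mathcal H$ are singletons, because inverses in $M$ are unique. So, for every $Y$ as in the lemma, $\varphi(Y)$ is a unit if and only if $Y=\{0\}$. The case $k=2$ now shows that $\varphi(Y)$ is an atom if and only if $Y$ is an atom. Applying this to the summands $Y_j$, we see that $\varphi(Y)$ is a sum of $k$ atoms if and only if $Y$ is. ∎

## 4. Proofs of the theorems

*Proof of Theorem 1.* The identity has length set $\{0\}$. By Lemma 6, $\varphi(\{0,e_0\})$ has length set $\{1\}$.

Let $L\subseteq\mathbb N_{\ge2}$ be finite and nonempty. Take disjoint vertex sets $V_\ell$ of size $\ell-1$, one for each $\ell\in L$. Join two vertices exactly when they lie in different sets. The maximal independent sets of this graph are the sets $V_\ell$. By Proposition 2 and Lemma 6,
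$$\mathsf L(\varphi(X))=\mathsf L(X)=\{|V_\ell|+1:\ell\in L\}=L.\qquad∎$$

*Proof of Theorem R.* Every member of $\mathcal H^*$ is $\{0\}$, $\{1\}$ or a nonempty finite subset of $\mathbb N_{\ge2}$. The intervals $[k,k+2]$ with $k\ge2$ are of the last kind. So Theorem 1 gives parts 1 and 2. For part 3, write $q=a/b$ with integers $a\ge b\ge1$ and take $L=\{2b,2a\}$. ∎

## 5. Remarks

**The full system of length sets.** In $\mathcal P_{\rm fin}(\mathbb N_0)$ and $\mathcal P_{{\rm fin},0}(\mathbb N_0)$, the function $A\mapsto\max A$ is additive, and it is positive except at $\{0\}$. So both monoids are *atomic*, meaning that every nonunit is a sum of atoms, and all their length sets are finite. A length set containing $0$ or $1$ is a singleton. Theorem 1 therefore gives
$$\mathcal L(\mathcal P_{\rm fin}(\mathbb N_0))=\mathcal L(\mathcal P_{{\rm fin},0}(\mathbb N_0))=\{\{0\},\{1\}\}\cup\{L\subseteq\mathbb N_{\ge2}: L\text{ finite and nonempty}\}.$$
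Fan and Tringali state their conjecture for all Dedekind-finite nontorsion monoids, commutative or not. They observe in [2, Section 5] that this equality implies the general case.

**The term "fully elastic".** The definition in [5] requires both that all the relevant rationals are elasticities and that the monoid is atomic. We have proved the first property for every nontorsion $M$. So $\mathcal H$ is fully elastic in the sense of [5] exactly when it is atomic. This includes the two monoids in the preceding remark.

Atomicity of $\mathcal H$ is quoted in [5] from [2], but it does not follow from the hypotheses of Theorem R. Take the atomic nontorsion monoid $M=\mathbb N_0\times\mathbb Z/2\mathbb Z$ and the set $D=\{0\}\times\mathbb Z/2\mathbb Z$. In both $\mathcal P_{\rm fin}(M)$ and $\mathcal P_{{\rm fin},\times}(M)$, the only nonunit divisor of $D$ is $D$ itself, and $D=D+D$ is not an atom. Thus $D$ has no factorization. For this reason we stated Theorem R without an atomicity assertion.

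Atomicity of $\mathcal P_{\rm fin}(M)$ can fail even for an atomic submonoid of $\mathbb Q_{\ge0}$ [3]. For linearly orderable $M$, it holds if and only if $M$ is atomic and every nonempty finite subset of $M$ has a maximal common divisor [1]. None of this affects the statements about length sets and elasticities.
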